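\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\dbl}{\mathrm{dbl}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\St}{\mathrm{St}}
\newcommand{\s}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\tth}{\vartheta}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\def\Par{{\mathscr P}}

\begin{document}

\title[Homogeneous tensor products]{Homogeneous tensor products for symmetric groups in characteristic 2}
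\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of irreducible representations of a symmetric group in characteristic 2 whose tensor product is a direct sum of isomorphic irreducible representations. Apart from trivial cases, one factor is the basic spin module and the other is labelled by a partition whose parts are odd and congruent to each other modulo 4. The irreducible products of Gow and Kleshchev are the members of this family with two parts. As consequences we factorise a multiple of each irreducible projective module and obtain character formulas for irreducible modules with any number of rows.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field. We call a representation of a finite group over $F$ \emph{homogeneous} if it is a direct sum of isomorphic irreducible representations. A tensor product of two irreducible representations is \emph{non-trivial} if both have dimension larger than 1. Such products are rarely homogeneous. The irreducible ones are needed for Aschbacher's description of the maximal subgroups of finite classical groups \cite{a}.

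In characteristic 0 the symmetric group $\s_n$ has no non-trivial homogeneous products \cite{bk3}. In positive characteristic the irreducible products are known. They exist only in characteristic 2 \cite{bk}, where they form a single family, conjectured in \cite{gk} and established in \cite{gj,m1}. Each of them is the product of the basic spin module with a module labelled by a partition with two parts. The basic spin module is also the exceptional case for alternating groups: this case was left open in \cite{m4} and was settled in \cite{m5}.

We will show that the products of Gow and Kleshchev belong to a much larger family, in which the number of parts is arbitrary, and that there are no other homogeneous products in characteristic 2. Write $D^\la$ for the irreducible module labelled by $\la$ and $D^{\be_n}$ for the basic spin module, and let
\[\dbl(\la):=(\lceil\la_1/2\rceil,\lfloor\la_1/2\rfloor,\lceil\la_2/2\rceil,\lfloor\la_2/2\rfloor,\ldots).\]

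\begin{theor}\label{mt}
Let $F$ have characteristic 2 and let $D^\la$ and $D^\mu$ be irreducible $F\s_n$-modules of dimension larger than 1. Then $D^\la\otimes D^\mu$ is homogeneous if and only if, after possibly exchanging $\la$ and $\mu$, we have $\mu=\be_n$ and the parts of $\la$ are either all congruent to 1 or all congruent to 3 modulo 4. If $\la$ is such a partition and has $k$ parts, then
\[D^\la\otimes D^{\be_n}\cong(D^{\dbl(\la)})^{\oplus 2^{\lfloor(k-1)/2\rfloor}}.\]
\end{theor}

The product is irreducible exactly when $k=2$. We do not use the classification in \cite{bk,gj,m1}, so in characteristic 2 we obtain a new and short proof of it. Taking $\la=(2m-1,2m-5,\ldots)$ shows that a multiple of the irreducible projective module $D^{(m,m-1,\ldots,1)}$ is a non-trivial tensor product for every $m\geq3$. For instance
\[D^{(9,5,1)}\otimes D^{(8,7)}\cong(D^{(5,4,3,2,1)})^{\oplus2},\qquad 4576\cdot128=2\cdot292864.\]
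In Section \ref{scons} we also express the Brauer characters of all the modules $D^\la$ of Theorem \ref{mt} through tilting characters of $GL_k$.

Two related problems are not solved here. We do not classify the products which have only one composition factor up to isomorphism but are not completely reducible. For alternating groups we construct completely reducible products (Corollary \ref{calt}), but we do not classify the homogeneous ones.

Several ingredients have precedents. The partitions in Theorem \ref{mt}, and the spin residues used below, occur in Fayers' work on spin representations which remain irreducible modulo 2 \cite{fa}. Products with basic spin characters were studied in characteristic 0 in \cite{b2,st}. Formula \eqref{exi} goes back to Schur, and was interpreted through the Springer correspondence in \cite{ci}. The operator in Lemma \ref{lz2} is an analogue in characteristic 2 of the Dirac operator of \cite{bct}. The proof of Lemma \ref{lpi} relies on Donkin's construction of tilting modules \cite{do}.

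Section \ref{snot} collects the results we need. In Section \ref{sred} we reduce to products of the basic spin module with a JS-module, and in Section \ref{sjs} we study the characters of JS-modules. The homogeneous products are constructed in Section \ref{scong}, and the remaining JS-partitions are excluded in Sections \ref{sodd} and \ref{seven}. Theorem \ref{mt} is proved in Section \ref{sproof}, and its consequences are given in Section \ref{scons}.

\section{Notations and basic results}\label{snot}

From now on $F$ has characteristic 2.

\subsection{Irreducible modules}

Let $\Par_2(n)$ be the set of partitions of $n$ into distinct parts. The number of parts of $\la$ is $h(\la)$, and we pad partitions with zeros when convenient. For $\la\in\Par_2(n)$ the module $D^\la$ is self-dual, and we denote its Brauer character by $\psi^\la$. We regard Brauer characters as functions on the partitions of $n$ into odd parts.

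If $D^\la$ is a composition factor of the Specht module $S^\mu$ then $\la\unrhd\mu$, and $[S^\la:D^\la]=1$, see \cite{ja}. Together with the branching rule for Specht modules, this shows that the composition factors of $D^\la\da_{\s_m}$ are labelled by partitions with at most $h(\la)$ parts. The basic spin module is labelled by $\be_n:=(\lceil(n+1)/2\rceil,\lfloor(n-1)/2\rfloor)$.

\begin{lemma}[{\cite[Theorem 1.1]{be}}]\label{lsplit}
The module $D^\la\da_{A_n}$ is reducible if and only if $\la_{2r-1}-\la_{2r}\leq2$ and $\la_{2r-1}+\la_{2r}\not\equiv2\pmod4$ for all $r$. It is then the sum of two irreducible modules $E^\la_\pm$, conjugate under $\s_n$. Otherwise we denote it by $E^\la$.
\end{lemma}

\subsection{Branching}

The node $(a,b)$ has residue $b-a\bmod 2$. The block of $D^\la$ is determined by the numbers of nodes of $\la$ of each residue. Let $e_i$ and $f_i$ be the functors of $i$-restriction and $i$-induction. They are exact and biadjoint.

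Let $\la\in\Par_2(n)$ have $h$ parts and let $j$ be a residue. Put $s_0:=0$, and for $1\leq t\leq h$ put $s_t:=s_{t-1}+1$ if the last node of row $t$ has residue $j$ and $s_t:=s_{t-1}-1$ otherwise. Each of these rows has a removable and an addable node, of different residues. So the definitions in \cite[\S11.1]{kl} take the following form.
\begin{itemize}
\item The last node of row $t$ is $j$-normal if and only if $s_t>s_u$ for all $u<t$. The lowest $j$-normal node is $j$-good.
\item The addable node of row $t\leq h$ is $(1-j)$-conormal if and only if $s_u>s_{t-1}$ for all $t\leq u\leq h$. The node $(h+1,1)$ is always conormal.
\end{itemize}
Let $\eps_i(\la)$ and $\phi_i(\la)$ be the numbers of $i$-normal and $i$-conormal nodes, and let $\tilde e_i$ and $\tilde f_i$ be the crystal operators. For $1\leq a\leq n$ put $L_a:=\sum_{b\neq a}(a,b)\in F\s_n$.

\begin{lemma}[{\cite[Theorem 5.5.1 and \S11.2]{kl}}]\label{lbr}
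Let $\la\in\Par_2(n)$.
\begin{enumerate}[{\rm(i)}]
\item We have $e_i^rD^\la\neq0$ if and only if $r\leq\eps_i(\la)$. In this case $e_i^rD^\la$ is the sum of $r!$ copies of a module $e_i^{(r)}D^\la$. This module has head and socle $D^{\tilde e_i^r\la}$, and $[e_i^{(r)}D^\la:D^{\tilde e_i^r\la}]=\binom{\eps_i(\la)}{r}$.
\item The same holds with $f_i$, $\tilde f_i$ and $\phi_i$ in place of $e_i$, $\tilde e_i$ and $\eps_i$.
\item The minimal polynomial of $L_n$ on $e_iD^\la$ is $(x-i)^{\eps_i(\la)}$.
\end{enumerate}
\end{lemma}

We call $\la$ a \emph{JS-partition} if all its parts have the same parity, or equivalently if $\eps_0(\la)+\eps_1(\la)=1$. By (iii), $L_n$ acts on $D^\la$ as a scalar exactly when $\la$ is a JS-partition. In this case every $L_a$ acts as $\la_1-1$.

\begin{lemma}\label{lcol}
If $\la\in\Par_2(n)$ is a JS-partition with $h$ parts, then $D^{\la-(1^h)}$ is isomorphic to a submodule of $D^\la\da_{\s_{n-h}}$.
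\end{lemma}

\begin{proof}
Remove one node from each of the rows $1,\ldots,h$ in turn. Just before the node in row $t$ is removed, the residues of the last nodes of the rows alternate, except that they agree in rows $t-1$ and $t$ if $t>1$. So this node is good, and Lemma \ref{lbr}(i) applies.
\end{proof}

\begin{lemma}\label{ltwo}
Let $n\geq1$ and $\si\in\Par_2(n)$. There is a residue $j$ such that, for $i:=1-j$,
\[f_i^{\phi_i(\si)}e_j^{\eps_j(\si)}D^\si\neq0.\]
\end{lemma}

\begin{proof}
Changing $j$ changes the sign of the sequence $(s_t)$. So we can choose $j$ and $r<r'$ such that $s_r$ is a maximum and $s_{r'}$ is a minimum of this sequence. The $j$-normal nodes then lie in rows $t\leq r$ and the $i$-conormal nodes in rows $t>r'$. The partition $\tilde e_j^{\eps_j(\si)}\si$ is obtained by removing all $j$-normal nodes. This does not change the rows below row $r$, so all $i$-conormal nodes of $\si$ remain conormal. Now use Lemma \ref{lbr}.
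\end{proof}

\subsection{Spin characters}

We refer to \cite[III.7, III.8]{mac} and \cite{st} for this subsection. For $\ka\in\Par_2(n)$ let $\zeta^\ka$ be the reduction modulo 2 of an irreducible spin character labelled by $\ka$, viewed as a Brauer character of $\s_n$. Then $\zeta^{(n)}=\psi^{\be_n}$, see \cite{be}, and $\psi^{\be_n}(\al)=\pm2^{\lfloor(h(\al)-1)/2\rfloor}$.

Let $P_\ka$ be Schur's $P$-function and $p_\al$ the power sum. For $\al$ with odd parts define $\tth^\ka(\al)$ by $p_\al=\sum_\ka\tth^\ka(\al)P_\ka$. Schur's character formula gives
\begin{equation}\label{exi}
\xi^\ka:=\tth^\ka\psi^{\be_n}=2^c\zeta^\ka,\qquad
c=\begin{cases}\lfloor h(\ka)/2\rfloor,&n\text{ odd},\\ \lfloor(h(\ka)-1)/2\rfloor,&n\text{ even}.\end{cases}
\end{equation}
On classes of odd order, $\tth^\ka$ is the sum of the character of $S^\ka$ and an integral combination of the characters of the $S^\mu$ with $\mu\rhd\ka$. Hence there are integers $b_{\la\ka}$, with $b_{\la\la}=1$, such that
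\begin{equation}\label{eb}
\psi^\la=\sum_{\ka\unrhd\la}b_{\la\ka}\tth^\ka,\qquad\psi^\la\psi^{\be_n}=\sum_{\ka\unrhd\la}b_{\la\ka}\xi^\ka.
\end{equation}
The $\xi^\ka$ are linearly independent. Let $\mu^R$ denote the 2-regularisation of $\mu$.

\begin{lemma}[{\cite[\S5]{bo}}]\label{lbo}
If $\ka\in\Par_2(n)$ has $m$ even parts, then $D^{\dbl(\ka)^R}$ has multiplicity $2^{\lfloor m/2\rfloor}$ in $\zeta^\ka$. Every other composition factor $D^\si$ lies in the same block and satisfies $\si\rhd\dbl(\ka)^R$. In particular all composition factors have $h(\si)\leq2h(\ka)$.
\end{lemma}

Give the node $(a,b)$ of $\ka$ \emph{spin residue} 0 if $b\equiv0,1\pmod4$ and spin residue 1 otherwise. A node of spin residue $j$ is called a \emph{$j$-node}. The number of $j$-nodes of $\ka$ is the number of nodes of residue $j$ of $\dbl(\ka)$. So, for fixed $n$, knowing the block of $\zeta^\ka$ is equivalent to knowing
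\[w(\ka):=|\{r:\ka_r\equiv1\!\!\pmod4\}|-|\{r:\ka_r\equiv3\!\!\pmod4\}|.\]
The rule $p_1P_\mu=\sum P_\ka$, where $\ka$ is obtained from $\mu$ by adding a node, and the branching rule for spin characters now give the following.

\begin{lemma}\label{lspin}
Up to a positive factor depending only on $n$, $e_j\xi^\ka$ is the sum of the $\xi^\mu$ with $\mu\in\Par_2(n-1)$ obtained from $\ka$ by removing a $j$-node. Also $f_j\xi^\ka$ is a combination, with positive coefficients, of the $\xi^\mu$ with $\mu\in\Par_2(n+1)$ obtained from $\ka$ by adding a $j$-node.
\end{lemma}

\subsection{Tilting modules}\label{stilt}

Let $\Phi_\la:=\sum_\mu[S^\mu:D^\la]s_\mu$, where $s_\mu$ is the Schur function. Then $p_\al=\sum_\la\psi^\la(\al)\Phi_\la$ for $\al$ with odd parts, so \eqref{eb} gives
\begin{equation}\label{eP}
P_\ka=\sum_{\la\unlhd\ka}b_{\la\ka}\Phi_\la.
\end{equation}
Fix $k\geq1$ and put $G:=GL_k(F)$ and $\de:=(k-1,\ldots,1,0)$. Let $\nabla(\la)$ and $T(\la)$ be the induced and indecomposable tilting $G$-modules. Let $\St:=\nabla(\de)$, let $G_1$ be the Frobenius kernel and let $M^{(1)}$ be the Frobenius twist of $M$.

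In $k$ variables, $\Phi_\la$ equals $\ch T(\la)$ if $h(\la)\leq k$ and vanishes otherwise \cite{do,er}. Moreover $P_{\de+\eta}=s_\de s_\eta$ whenever $h(\eta)\leq k$ \cite[III.8, Example 2]{mac}. Let $I$ be the space of symmetric polynomials in $k$ variables which are divisible by $s_\de$. By \eqref{eP}, the $P_\ka$ and the $\Phi_\ka$, where $\ka$ has $k-1$ or $k$ distinct parts, form two bases of $I$.

We will use the following facts from \cite[II.3.19, II.6, II.10, II.E]{jan}, along with the linkage principle.
\begin{itemize}
\item Tensor products of tilting modules are tilting.
\item The module $\St$ is irreducible and projective for $G_1$.
\item We have $\St\otimes\nabla(\nu)^{(1)}\cong\nabla(\de+2\nu)$ and $\St\otimes T(\nu)^{(1)}\cong T(\de+2\nu)$.
\end{itemize}

\section{Reduction to JS-partitions}\label{sred}

Call an $F\s_n$-module a \emph{Clifford module} if $(a,b)+(b,c)+(a,c)$ acts as 0 for all distinct $a,b,c$. Duals of Clifford modules, and their restrictions to $\s_m$, are Clifford modules. In the basic spin representation in characteristic 0 the lifts of transpositions act by normalised roots in a Clifford algebra. The lifts of $(a,b)$, $(b,c)$ and $(a,c)$ thus satisfy a linear relation with coefficients $\pm1$, so $D^{\be_n}$ is a Clifford module.

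Let $v_1,\ldots,v_n$ be the standard basis of $F^n$ and let $\uu:=\sum v_a$. Let $E$ be the span of the vectors $v_a+v_b$, with the quadratic form $\sum_{a<b}x_ax_b$, and let $C(E)$ be its Clifford algebra. On a Clifford module the assignment $v_a+v_b\mapsto(a,b)$ extends to a linear map on $E$. This map satisfies the defining relations of $C(E)$, since transpositions have square 1 and disjoint transpositions commute.

If $n$ is odd then $C(E)$ is a matrix algebra. If $n$ is even then $\uu$ is central, $\uu^2=n/2$, and $C(E)$ is a matrix algebra over the local ring $F[\uu]$. So $D^{\be_n}$ is the only irreducible Clifford module, and for odd $n$ all Clifford modules are homogeneous. The degree filtration of $C(E)$ induces a filtration of $\End_F(D^{\be_n})$. Its associated graded algebra is $\Lambda(E)$ for odd $n$ and $\Lambda(E/F\uu)$ for even $n$.

Let $z_r\in F\s_n$ be the sum of all $r$-cycles. It acts as a scalar on each homogeneous module.

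\begin{lemma}\label{lspinfactor}
Let $n\geq4$ and let $V$ and $W$ be irreducible of dimension larger than 1. If $z_2$ acts as a scalar on $V\otimes W$, then $V$ or $W$ is isomorphic to $D^{\be_n}$.
\end{lemma}

\begin{proof}
Conjugate the scalar $\sum_tt\otimes t$ by $g\otimes1$ and sum over $g\in\langle(1,2),(3,4)\rangle$. The result is 0. The only regular orbit of this group on transpositions has sum
\[y:=(1,3)+(1,4)+(2,3)+(2,4),\]
so $y\otimes y$ acts as 0. Say that $y$ acts as 0 on $W$. Then so do its conjugates, and the action of $x:=(a,b)+(b,c)+(a,c)$ on $W$ does not depend on $\{a,b,c\}$. Hence $x$ acts as a scalar. Since $x(a,b,c)=x$ and 3-cycles act non-trivially on $W$, this scalar is 0. So $W$ is a Clifford module.
\end{proof}

\begin{lemma}\label{lz2}
Let $\la\in\Par_2(n)$.
\begin{enumerate}[{\rm(i)}]
\item If $z_2$ acts as a scalar on $D^\la\otimes D^{\be_n}$, then $\la$ is a JS-partition.
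\item If all parts of $\la$ are odd and $W$ is a Clifford module, then $z_2$ acts as 0 on $D^\la\otimes W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $z_2$ acts through the element
\[\sum_{a<b}(a,b)\otimes(v_a+v_b)=\sum_aL_a\otimes v_a\in\End_F(D^\la)\otimes E.\]
In (ii) all $L_a$ act as 0. In (i) the part of degree 1 must vanish, so all $L_a$ have the same action on $D^\la$. Then $L_n$ commutes with $\s_n$ and acts as a scalar.
\end{proof}

\section{Characters of JS-modules}\label{sjs}

We keep the notation of \S\ref{stilt} and fix $d\in\{0,1\}$. For a partition $\nu$ with at most $k$ parts let $\hat\nu:=2(\nu+\de)+(d^k)$. Define a linear map $\Pi$ on $I$ by $\Pi(P_{\hat\nu}):=s_\nu$ and $\Pi(P_\ka):=0$ if $\ka$ is not of the form $\hat\nu$.

\begin{lemma}\label{lpi}
Let $\la$ have $k-1$ or $k$ distinct parts. Then $\Pi(\Phi_\la)=\ch T(\nu)$ if $\la=\hat\nu$, and $\Pi(\Phi_\la)=0$ if $\la$ is not of this form.
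\end{lemma}

\begin{proof}
For a $G$-module $M$ define $H(M)$ by $H(M)^{(1)}=\Hom_{G_1}(\det^{k-1+d},M)$. Since $\St^*\otimes\det^{k-1}\cong\St$, we have
\[H(\St\otimes M)^{(1)}\cong\Hom_{G_1}(\St\otimes{\det}^d,M),\]
which is exact in $M$. So $H(\St\otimes\nabla(\eta))$ is $\nabla(\nu)$ if $\de+\eta=\hat\nu$. For all other $\eta$ it is 0, by linkage. Thus $\ch H(T)=\Pi(\ch T)$ for $T=\St\otimes T(\eta)$. The characters of these tilting modules form a basis of $I$, and tilting modules are determined by their characters. By additivity the same formula holds for $T=T(\la)$.

Write $\la=\de+\la^0+2\la^1$, where $\la^0$ and $\la^1$ are partitions and $\la^0_r-\la^0_{r+1}\leq1$ for $1\leq r\leq k$. Then $T(\la)$ is a direct summand of the tilting module $\St\otimes T(\la^0)\otimes T(\la^1)^{(1)}$. So $H(T(\la))$ is a direct summand of $H(\St\otimes T(\la^0))\otimes T(\la^1)$.

Assume that $\nabla(\eta)$ occurs in $T(\la^0)$ and that $\de+\eta=\hat\nu$. Then $\eta-\la^0$ is dominant, while $\la^0-\eta$ is a sum of positive roots. Hence $\eta=\la^0$, which forces $\la^0=\de+(d^k)$ and $\nu=\emptyset$.

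It follows that $H(T(\la))=0$ unless $\la=\widehat{\la^1}$. In that case $H(T(\la))$ is a direct summand of the indecomposable module $T(\la^1)$. It is non-zero because $P_\la$ has coefficient 1 in $\Phi_\la$.
\end{proof}

\begin{lemma}\label{lcoef}
Let $\la=\hat\nu$ be a JS-partition with $k$ parts. Assume that $b_{\la\ka}\neq0$ and $h(\ka)\geq k-1$. Then $\ka=\hat\rho$ for some $\rho$, and $b_{\la\ka}$ is the coefficient of $\ch T(\nu)$ when $s_\rho$ is written in terms of tilting characters. As $k$-tuples, $\ka$ and $\la$ have the same number of entries in each class modulo 4.
\end{lemma}

\begin{proof}
Since $\ka\unrhd\la$ we have $h(\ka)\leq k$. Apply $\Pi$ to \eqref{eP} and use Lemma \ref{lpi}. By linkage, $\rho+\de$ and $\nu+\de$ have the same number of odd entries, which gives the last claim.
\end{proof}

\section{Odd parts in a single class modulo 4}\label{scong}

\begin{theor}\label{tcong}
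Let $\la\in\Par_2(n)$ have $k\geq1$ parts, all odd and congruent to each other modulo 4. If $W\neq0$ is a Clifford module, then $D^\la\otimes W$ is a direct sum of copies of $D^{\dbl(\la)}$. For $W=D^{\be_n}$ the number of copies is $2^{\lfloor(k-1)/2\rfloor}$.
\end{theor}

\begin{proof}
We use induction on $n$. If $k=1$ then $n$ is odd, $D^\la$ is trivial and $\dbl(\la)=\be_n$, so the claim holds by Section \ref{sred}. Let $k\geq2$. Put $M:=D^\la\otimes W$, $\si:=\dbl(\la)\in\Par_2(n)$ and $h:=h(\si)$, and let $B$ be the block of $D^\si$.

Let $\la^-$ be obtained by deleting the first two columns of $\la$. It is a partition of $n-h$ which satisfies the hypothesis of the theorem. Moreover $\si^-:=\dbl(\la^-)$ equals $\si-(1^h)$ and has at least $2k-2$ parts.

Applying Lemma \ref{lcol} twice gives a submodule $V\cong D^{\la^-}$ of $D^\la\da_{\s_{n-h}}$. By induction $V\otimes W$ is a direct sum of copies of $D^{\si^-}$. The translates $gV\otimes W$ span $M$, because $D^\la$ is irreducible. Therefore
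\begin{equation}\label{egen}
M\text{ is a quotient of a direct sum of copies of }D^{\si^-}\ua^{\s_n}.
\end{equation}

We first show that $M$ lies in $B$. The Brauer character of $M$ is a multiple of $\sum_\ka b_{\la\ka}\xi^\ka$. By Lemma \ref{lcoef} the terms with $h(\ka)\geq k-1$ have $w(\ka)=w(\la)$, so they lie in $B$. By Lemma \ref{lbo} the composition factors of $M$ outside $B$ are then labelled by partitions with at most $2k-4$ parts. On the other hand, by \eqref{egen} each irreducible quotient of $M$ contains $D^{\si^-}$ on restriction, so its label has at least $2k-2$ parts. Hence the other block components of $M$ are 0.

All removable nodes of $\si$ have the same residue $i$. So $\eps_i(\si)=h$, $\tilde e_i^h\si=\si^-$ and $\phi_i(\si)\leq1$. By \eqref{egen} and the previous paragraph, $M$ is a quotient of a direct sum of copies of $N:=f_i^{(h)}D^{\si^-}$. By Lemma \ref{lz2}(ii) we may replace $N$ here by $\overline N:=N/z_2N$. In particular $\overline N\neq0$, so $z_2$ is nilpotent on $N$. The head of $N$ is $D^\si$, and we claim that
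\begin{equation}\label{eone}
[\overline N:D^\si]=1.
\end{equation}

If $\phi_i(\si)=0$ then $[N:D^\si]=1$ and the claim is clear. So let $\phi_i(\si)=1$, in which case $[N:D^\si]=h+1$. Put $S:=D^{\tilde f_i\si}$. By Lemma \ref{lbr} the module $e_iS$ has head $D^\si$, $[e_iS:D^\si]=h+1$, and $e_i^{h+1}S$ is the sum of $(h+1)!$ copies of $D^{\si^-}$. Adjunction gives
\[\dim\Hom_{\s_n}(N,e_iS)=h+1=[e_iS:D^\si].\]
So every map from the projective cover of $D^\si$ to $e_iS$ factors through $N$, and $e_iS$ is a quotient of $N$.

On $e_iS$ the element $z_2\in F\s_n$ differs from $L_{n+1}$ by a scalar. Hence $z_2^hN\neq0$ by Lemma \ref{lbr}(iii). The modules $z_2^rN/z_2^{r+1}N$ with $0\leq r\leq h$ are thus non-zero quotients of $N$. Each of them has $D^\si$ as a composition factor, and \eqref{eone} follows.

By \eqref{eone}, the head of $M$ is a sum of copies of $D^\si$ and $[\rad\,M:D^\si]=0$. The same applies to $M^*\cong D^\la\otimes W^*$, so the socle of $M$ is also a sum of copies of $D^\si$. Therefore $\rad\,M=0$.

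Finally let $W=D^{\be_n}$, and consider the terms with $\ka\rhd\la$ in \eqref{eb}. If $D^\si$ occurred in $\zeta^\ka$ then $\dbl(\la)\unrhd\dbl(\ka)$ by Lemma \ref{lbo}, and so $\la\unrhd\ka$. Thus only $\ka=\la$ contributes to $[M:D^\si]$. The multiplicity now follows from \eqref{exi} and Lemma \ref{lbo}, since $n\equiv k\pmod2$.
\end{proof}

\section{Odd parts in both classes modulo 4}\label{sodd}

\begin{theor}\label{todd}
Let all parts of $\la\in\Par_2(n)$ be odd, and assume that they are not all congruent modulo 4. Then $D^\la\otimes D^{\be_n}$ has two non-isomorphic composition factors.
\end{theor}

\begin{proof}
Suppose that $\xi:=\sum_\ka b_{\la\ka}\xi^\ka$ is a multiple of $\psi^\si$. Choose $j$ and $i$ as in Lemma \ref{ltwo} and put $p:=\eps_j(\si)$ and $q:=\phi_i(\si)$. Then
\begin{equation}\label{epq}
e_j^{p+1}\xi=0,\qquad f_i^{q+1}\xi=0,\qquad f_i^qe_j^p\xi\neq0.
\end{equation}

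Say that an odd part has \emph{type} $j$ or $i$ according to the spin residue of its last node. A part of type $j$ can lose at most two $j$-nodes or gain at most two $i$-nodes. After losing two $j$-nodes it has type $i$. Let $k:=h(\la)$ and let $a\geq1$ be the number of parts of $\la$ of type $j$.

Put $\mathcal S:=\{\ka:b_{\la\ka}\neq0\}$. Since $\xi$ lies in a single block, $w(\ka)=w(\la)$ for all $\ka\in\mathcal S$. By Lemma \ref{lcoef} and since $\ka\unrhd\la$, we have:
\begin{equation}\label{etop}
\text{if $\ka\in\mathcal S$ and $h(\ka)\geq k-1$, then $\ka$ has $k$ parts, all odd, and $\ka_k\leq\la_k$.}
\end{equation}
We use Lemma \ref{lspin} throughout.

\smallskip
{\bf Step 1.} \emph{Let $\mu$ be obtained by removing $r$ $j$-nodes from an element of $\mathcal S$ with $k$ parts, and assume that $\xi^\mu$ has non-zero coefficient in $e_j^r\xi$. If $\mu$ has $u$ parts of type $j$, then $e_j^{r+u}\xi\neq0$.}

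Regard $\mu$ as a $k$-tuple, and let $\mu^*$ be obtained by subtracting 1 from the $u$ parts of type $j$. These parts were not changed in passing to $\mu$, while each even entry $m-1$ of $\mu$ comes from a part $m$ of type $j$. So the entries of $\mu^*$ are distinct. In particular $h(\mu^*)\geq k-1$, and \eqref{etop} applies to every $\ka\in\mathcal S$ containing $\mu^*$.

Such a $\ka$ contributes to the coefficient of $\xi^\mu$ in $e_j^r\xi$ exactly when it arises from $\mu$ by adding 1 to each even entry and 2 to $t$ of the parts of type $i$. Here $t$ is determined by $r$ and $\mu$. The same $\ka$, and no others, contribute to the coefficient of $\xi^{\mu^*}$ in $e_j^{r+u}\xi$.

For these $\ka$ we have $\mu^*_m>\ka_{m+1}$ for all $m<k$. Indeed, otherwise $\mu^*_m=\ka_{m+1}$ would have type $i$, giving $\mu^*_{m+1}=\mu^*_m$. So the nodes in different rows can be removed independently of each other. There are $r!/2^t$ ways of passing from $\ka$ to $\mu$ and $(r+u)!/2^t$ ways of passing from $\ka$ to $\mu^*$. The two coefficients are therefore positive multiples of each other, which proves Step 1.

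\smallskip
{\bf Step 2.} \emph{We have $p\geq a$ and $q\geq a$. If $i=0$ and $\la_k>1$ then $q\geq a+1$.}

The first claim is Step 1 with $r=0$ and $\mu=\la$. For the others, let $\la^+$ be obtained by adding 1 to each part of $\la$ of type $j$ and, if $i=0$ and $\la_k>1$, by also appending a part 1. Assume that $\la^+$ arises from $\ka\in\mathcal S$ by adding $i$-nodes. A row of length at least 2 contains nodes of both spin residues, so $h(\ka)\geq k-1$. Then \eqref{etop} gives $\ka\subseteq\la$, that is $\ka=\la$. So $\xi^{\la^+}$ has non-zero coefficient in $f_i^{|\la^+|-n}\xi$, and Step 2 follows from \eqref{epq}.

\smallskip
{\bf Step 3.} By \eqref{epq} there is a $\mu$ such that $\xi^\mu$ has non-zero coefficient in $e_j^p\xi$ and $f_i^q\xi^\mu\neq0$. Choose $\ka\in\mathcal S$ from which $\mu$ is obtained by removing $p$ $j$-nodes. Let $\ka$ have $a'$ parts of type $j$ and $m$ even parts. From $w(\ka)=w(\la)$ we get $h(\ka)=2a'+m+k-2a$.

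Now remove $j$-nodes from $\ka$ and then add $i$-nodes. The total number of nodes removed or added is at most 2 for a part of type $j$, at most 1 for an even part and 0 for a part of type $i$. At most one further node can be added in a new row. With Step 2 this gives
\[2a\leq p+q\leq2a'+m+1=2a+h(\ka)-k+1.\]
So $h(\ka)\geq k-1$, and \eqref{etop} applies to $\ka$. By Step 1 and \eqref{epq}, $\mu$ has no part of type $j$.

Each entry of $\mu$ thus has type $i$ or is one less than a part of type $j$. No $i$-node can be added to any of these rows. Since $q\geq1$, it follows that $q=1$ and that the added node starts a new row. This requires $i=0$ and $1<\mu_k\leq\ka_k\leq\la_k$. But then $q\geq2$ by Step 2, a contradiction.
\end{proof}

\section{Even parts}\label{seven}

\begin{lemma}\label{lz4}
Let $\la\in\Par_2(n)$ have $k\geq2$ parts, all even. Assume that $k\geq3$, or that $n\equiv2\pmod4$ and $\la\neq\be_n$. Then $z_4$ does not act as a scalar on $D^\la\otimes D^{\be_n}$.
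\end{lemma}

\begin{proof}
Suppose that it does. Write $v_{ab}:=v_a\wedge v_b$, and similarly for more indices. A 4-cycle with support $\{a,b,c,d\}$ acts on $D^{\be_n}$ through an odd element of $C(E)$ of degree 3, with leading term $v_{abc}+v_{abd}+v_{acd}+v_{bcd}$.

Put $K_{abc}:=(a,b,c)+(a,c,b)$. The sum of the 4-cycles whose support contains $\{a,b,c\}$ is $K_{abc}(L_a+L_b+L_c)$, and each $L_a$ acts on $D^\la$ as 1. So $z_4$ acts through an odd element $Z\in\End_F(D^\la)\otimes C(E)$ whose part of degree 3 is
\[\omega:=\sum_{a<b<c}K_{abc}\otimes v_{abc}.\]
By assumption $\omega$ vanishes modulo $\uu$, so $\uu\wedge\omega=0$. The coefficient of $v_{1234}$ in $\uu\wedge\omega$ is the sum $K$ of the eight 3-cycles of $\s_4$. Thus $K$ acts as 0 on $D^\la$.

{\bf Case 1:} $k\geq3$. By \cite[Lemma 3.1]{m4} a restriction of $D^\la$ has the composition factor $D^{(k,k-1,\ldots,1)}$. By Lemma \ref{lbr}, $D^{(3,2,1)}$ is then a composition factor of $D^\la\da_{\s_6}$. This module is projective, and its character has the value $-2$ on $g:=(1,2,3)$. The projective cover of the trivial $FA_4$-module has the value 1 on $g$. So $D^{(3,2,1)}\da_{A_4}$ has a projective indecomposable summand with non-trivial socle.

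Let $y$ be the sum of the elements of the normal four-group of $A_4$. Then $y$ maps this summand onto its socle, on which $g+g^{-1}$ acts as 1. As $K=(g+g^{-1})y$, we obtain a contradiction.

{\bf Case 2:} $k=2$ and $n\equiv2\pmod4$. The sum of the elements of $\s_3$ annihilates the permutation module on $\la$-tabloids, and so also $D^\la$. Hence $K_{abc}$ acts as $1+(a,b)+(b,c)+(a,c)$, and
\[\omega=\uu\wedge\eta,\qquad\eta:=\sum_{a<b}(1+(a,b))\otimes v_{ab}.\]
The space $\Lambda^2E$ is the kernel of the map $v_{ab}\mapsto v_a+v_b$. This map sends $\eta$ to $\sum_a(n-1+L_a)\otimes v_a=0$. So $\eta$ is the leading term of an even element $\tilde\eta\in\End_F(D^\la)\otimes C(E)$ of degree 2.

Now $Z-\uu\tilde\eta$ is odd and has no part of degree 3, so it has degree at most 1. Since $\uu$ acts on $D^{\be_n}$ as 1, the part of degree 2 of the action of $z_4$ is $\eta$. Thus $\eta$ vanishes modulo $\uu$. This means that there are $x_a\in\End_F(D^\la)$ such that $1+(a,b)$ acts as $x_a+x_b$. Then $(a,b)+(b,c)+(a,c)$ acts as 1. As in Lemma \ref{lspinfactor}, this forces 3-cycles to act trivially, which is impossible for $k=2$.
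\end{proof}

\begin{lemma}\label{leven}
Let $\la=(a,b)$ with $a>b>0$ both even and $n=a+b\equiv0\pmod4$. Then $D^\la\otimes D^{\be_n}$ has two non-isomorphic composition factors.
\end{lemma}

\begin{proof}
We have $a\equiv b\pmod4$. Put $\xi:=\psi^\la\psi^{\be_n}$ and $\si:=\dbl(\la)^R$, so that $\si_1=a/2+1$. By Lemma \ref{lcoef} every $\ka\neq\la$ with $b_{\la\ka}\neq0$ has even parts and $\ka_1>a$. The first part of $\dbl(\ka)^R$ is then larger than $\si_1$. So $D^\si$ has multiplicity 2 in $\xi$, by \eqref{exi} and Lemma \ref{lbo}. Suppose that $\xi=2\psi^\si$.

If $a-b\geq8$ then $\si=(a/2+1,a/2-1,b/2+1,b/2-1)$ is a JS-partition. The last nodes of the two rows of $\la$ have the same spin residue $j$. In $e_j^2\xi$ only $\ka=\la$ contributes to $\xi^{(a-1,b-1)}$. So $e_j^2D^\si\neq0$, which is impossible.

Let $a-b=4$. Then $\si=(a/2+1,a/2,a/2-2,a/2-3)$, and $D^\si\da_{A_n}$ splits by Lemma \ref{lsplit}. The class $\al:=(n-3,1^3)$ does not split in $A_n$, so $\psi^\si(\al)$ is even and 4 divides $\xi(\al)$. Since $\psi^{\be_n}(\al)=\pm2$, it is enough to show that $\psi^\la(\al)$ is odd.

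Apply Lemma \ref{lpi} with $k=2$ and $d=0$, and put $m:=n/2$. Then $\la=\hat\nu$ with $\nu=\be_{m-1}$. In two variables $s_\de=p_1$, and
\[p_{n-3}p_1^2=s_{(n-1)}+s_{(n-2,1)}-s_{(n-3,2)}-s_{(n-4,3)}.\]
Hence $\Pi(p_\al)=s_{(m-1)}-s_{(m-2,1)}=p_{m-1}$. So $\psi^\la(\al)$, which is the coefficient of $\Phi_\la$ in $p_\al$, equals the coefficient of $\Phi_\nu$ in $p_{m-1}$. This is the value of $\psi^{\be_{m-1}}$ on an $(m-1)$-cycle, which is $\pm1$.
\end{proof}

\section{Proof of Theorem \ref{mt}}\label{sproof}

Theorem \ref{tcong} shows that the products in the statement are homogeneous and gives their decomposition.

Conversely, assume that $D^\la\otimes D^\mu$ is a non-trivial homogeneous product. If $\la=\mu$ then it has a trivial submodule, while 3-cycles act non-trivially on it. So $\la\neq\mu$, and in particular $n\geq5$. By Lemma \ref{lspinfactor} we may assume that $\mu=\be_n$. By Lemma \ref{lz2}(i), $\la$ is a JS-partition, and it has at least two parts.

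Lemmas \ref{lz4} and \ref{leven} show that the parts of $\la$ are not even. So they are odd, and by Theorem \ref{todd} they are congruent to each other modulo 4.\qed

\section{Consequences}\label{scons}

Fix $k\geq1$ and let $\tau$ be $(4k-3,\ldots,5,1)$ or $(4k-1,\ldots,7,3)$. The partitions in Theorem \ref{tcong} are those of the form $\tau+4\al$ with $h(\al)\leq k$. For partitions $\al$ and $\ga$ with at most $k$ parts define $m_{\al\ga}$ by $s_\ga=\sum_\al m_{\al\ga}\,\ch T(\al)$ in $k$ variables.

\begin{theor}\label{tchar}
If $h(\al)\leq k$ then
\[\psi^{\tau+4\al}=\sum_\ga m_{\al\ga}\,\tth^{\tau+4\ga},\qquad\psi^{\dbl(\tau+4\al)}=\sum_\ga m_{\al\ga}\,\zeta^{\tau+4\ga}.\]
In particular
\[\dim D^\tau=\frac{|\tau|!}{\tau_1!\cdots\tau_k!}\prod_{r<s}\frac{\tau_r-\tau_s}{\tau_r+\tau_s}.\]
\end{theor}

\begin{proof}
Let $\la:=\tau+4\al$. By Theorem \ref{tcong} the character $\psi^\la\psi^{\be_n}$ lies in a single block. So $b_{\la\ka}\neq0$ implies $|w(\ka)|=k$, and then $h(\ka)=k$. By Lemma \ref{lcoef}, $\ka=\tau+4\ga$ for some $\ga$.

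Up to the same power of the determinant, the modules $T(\nu)$ and $\nabla(\rho)$ in that lemma are $\St\otimes T(\al)^{(1)}$ and $\St\otimes\nabla(\ga)^{(1)}$. Hence $b_{\la\ka}=m_{\al\ga}$, which is the first formula. The second follows on multiplying by $\psi^{\be_n}$ and using \eqref{exi} and Theorem \ref{tcong}.

For $\al=\emptyset$ we get $\psi^\tau=\tth^\tau$. Its degree is the number of standard shifted tableaux of shape $\tau$, which is given by Schur's product formula \cite[III.8]{mac}.
\end{proof}

The second formula is in line with the results of Fayers on these spin characters \cite{fa}. Theorem \ref{mt} explains it as the image of the first formula under tensoring with the basic spin module.

\begin{cor}\label{calt}
Let $\la$ be as in Theorem \ref{mt} and let $W$ be a composition factor of $D^{\be_n}\da_{A_n}$. Then the $FA_n$-module $E^\la\otimes W$ is completely reducible, and each of its composition factors is $E^{\dbl(\la)}_+$ or $E^{\dbl(\la)}_-$.
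\end{cor}

\begin{proof}
By Lemma \ref{lsplit}, $D^\la\da_{A_n}$ is irreducible and $D^{\dbl(\la)}\da_{A_n}$ splits. Since $E^\la\otimes W$ is a direct summand of $(D^\la\otimes D^{\be_n})\da_{A_n}$, the claim follows from Theorem \ref{mt}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a} M. Aschbacher, On the maximal subgroups of the finite classical groups, \emph{Invent. Math.} 76 (1984), 469--514.

\bibitem{bct} D. Barbasch, D. Ciubotaru, P. Trapa, Dirac cohomology for graded affine Hecke algebras, \emph{Acta Math.} 209 (2012), 197--227.

\bibitem{be} D. Benson, Spin modules for symmetric groups, \emph{J. London Math. Soc.} (2) 38 (1988), 250--262.

\bibitem{b2} C. Bessenrodt, On mixed products of complex characters of the double covers of the symmetric groups, \emph{Pacific J. Math.} 199 (2001), 257--268.

\bibitem{bk3} C. Bessenrodt, A. Kleshchev, On Kronecker products of complex representations of the symmetric and alternating groups, \emph{Pacific J. Math.} 190 (1999), 201--223.

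\bibitem{bk} C. Bessenrodt, A. Kleshchev, On tensor products of modular representations of symmetric groups, \emph{Bull. London Math. Soc.} 32 (2000), 292--296.

\bibitem{bo} C. Bessenrodt, J. B. Olsson, The 2-blocks of the covering groups of the symmetric groups, \emph{Adv. Math.} 129 (1997), 261--300.

\bibitem{ci} D. Ciubotaru, Spin representations of Weyl groups and the Springer correspondence, \emph{J. Reine Angew. Math.} 671 (2012), 199--222.

\bibitem{do} S. Donkin, On tilting modules for algebraic groups, \emph{Math. Z.} 212 (1993), 39--60.

\bibitem{er} K. Erdmann, Symmetric groups and quasi-hereditary algebras, in \emph{Finite dimensional algebras and related topics}, Kluwer, 1994, 123--161.

\bibitem{fa} M. Fayers, Irreducible projective representations of the symmetric group which remain irreducible in characteristic 2, \emph{Proc. London Math. Soc.} 116 (2018), 878--928.

\bibitem{gk} R. Gow, A. Kleshchev, Connections between the representations of the symmetric group and the symplectic group in characteristic 2, \emph{J. Algebra} 221 (1999), 60--89.

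\bibitem{gj} J. Graham, G. James, On a conjecture of Gow and Kleshchev concerning tensor products, \emph{J. Algebra} 227 (2000), 767--782.

\bibitem{ja} G. D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Mathematics 682, Springer, 1978.

\bibitem{jan} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, American Mathematical Society, 2003.

\bibitem{kl} A. Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.

\bibitem{mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem{m1} L. Morotti, Irreducible tensor products for symmetric groups in characteristic 2, \emph{Proc. London Math. Soc.} 116 (2018), 1553--1598.

\bibitem{m4} L. Morotti, Irreducible tensor products for alternating groups in characteristics 2 and 3, \emph{J. Pure Appl. Algebra} 224 (2020), 106426.

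\bibitem{m5} L. Morotti, Irreducible tensor products for alternating groups in characteristic 2, arXiv:2105.03348.

\bibitem{st} J. R. Stembridge, Shifted tableaux and the projective representations of symmetric groups, \emph{Adv. Math.} 74 (1989), 87--134.

\end{thebibliography}

\end{document}
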